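\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\bG}{\bar{\Gamma}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

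\begin{document}
\sloppy

\begin{center}
{\Large\bf Quantum Wu Chern-Simons theories}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript

\vspace{.8cm}
{\bf Abstract}
\end{center}

We construct quantum abelian Chern-Simons theory in every dimension $4\ell+3$ as a unitary field theory functor, for any local system of non-degenerate integral lattices. Its only anomaly is the twisted signature modulo 8. When this vanishes, the functor is defined for all Wu structures, with no condition on Arf invariants and no auxiliary data on manifolds of dimension $4\ell+2$. When it does not vanish, no unitary invertible theory can cancel it.

It follows that the partition function of Monnier's discretely gauged theory always comes from a unique unitary functor. This removes the restrictions in his main theorem and corrects its state spaces.

For constant lattices, we show that the quantum theories are classified by the discriminant pairing of the lattice, and that each state space is the irreducible Heisenberg module of the whole middle cohomology with coefficients in the discriminant group.

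\tableofcontents

\section{Introduction and summary}

An integral lattice $\Lambda$, or a local system $\bL$ of such lattices, determines a Chern-Simons action for gauge fields of degree $2\ell+1$ on manifolds of dimension $4\ell+3$ with a Wu structure. Monnier \cite{M} studied this action and gauged a symmetry associated to the finite group $\Gamma=\Lambda^*/\Lambda$. His main theorem \cite[Theorem 10.5]{M} asserts that the result is a field theory functor $\mathcal R$. The lattice there is positive definite, and the Wu structures on manifolds of dimension $4\ell+2$ must be admissible and of Arf invariant zero. In the presence of 2-torsion in the discriminant group, these manifolds also carry an extra structure $\epsilon$. Two problems are left open in \cite{M}: to quantize the Chern-Simons theory itself, and to decide which lattices give the same quantum theory.

We remove these restrictions and solve both problems, the second for constant lattices. Put $k=2\ell+2$. On a closed manifold $M$ of dimension $2k-1$, the action of flat fields is a function $q_M$ on $H^k_{\rm tors}(M;\bL)$. Let $\gamma(q_M)$ be the phase of its Gauss sum, or zero if the sum vanishes. We take the partition function of the quantum theory to be
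\begin{equation}\label{EqIntro}
Z(M)=e^{-2\pi i\tau(M)}\,\gamma(q_M)\prod_{j=0}^{k-1}|H^j(M;\bG)|^{(-1)^{j+1}/2}.
\end{equation}
Here $\tau$ is a \emph{signature defect}: an additive $\R/\Z$-valued invariant with $\tau(\partial W)=\sigma(W;\bL)/8$, where $\sigma$ is the twisted signature. Our main result, Theorem \ref{ThMain}, says that \eqref{EqIntro} is the partition function of a unitary field theory functor $\Q$, and that $\Q$ is unique. It holds for all $\ell\geq0$, for lattices of any signature and for arbitrary monodromy. The non-zero state spaces have dimension $|H^{k-1}(N;\bG)|^{1/2}$.

\paragraph{The anomaly}
A signature defect exists exactly when $8$ divides $\sigma(W;\bL)$ for all closed $W$. This is so for definite lattices and for constant lattices, once the ordinary Wu class is trivialized. In the remaining cases $\Q$ is defined on manifolds carrying an analogue of a $p_1$-structure. Theorem \ref{ThAnomaly} shows that this dependence cannot then be removed.

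\paragraph{The discretely gauged theory}
The theorem of \cite{M} needs a correction. Its state space on $N$ has dimension $|H^{k-1}(N;\bG)|^{1/2}$, whereas its partition function on $S^1\times N$ is the square of this number, so no functor has both (Remark \ref{RemCorrection}). Each of the two is realized separately. The dimensions are those of $\Q$. The partition function is that of the quantum theory of $\Lambda\oplus\Lambda(-1)$, twisted by the classical action of the background field. This lattice has no anomaly, so Theorem \ref{ThGauged} provides a functor with the partition function of $\mathcal R$ whenever the action is defined.

\paragraph{Constant lattices}
For a constant lattice there is a preferred choice of $\tau$, and we write $\Q_\Lambda$ for the resulting theory. Theorem \ref{ThClass} states that $\Q_\Lambda\simeq\Q_{\Lambda'}$ if and only if the discriminant pairings are isomorphic. Theorem \ref{ThWilson} identifies $\Q_\Lambda(N)$ with the irreducible Heisenberg module of $H^{k-1}(N;\Gamma)$, including when $N$ has torsion. For $\ell=1$, this is the structure predicted by Witten \cite{Wi} for the conformal blocks of the $(2,0)$ theories; compare \cite{M2}. We do not prove these two results for non-constant local systems, and we do not extend the functors to higher codimension.

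\paragraph{Reflection positivity}
Our construction uses no polarizations. Given manifolds $M_i$ with a common boundary, we study the matrix of partition functions obtained by gluing them in pairs. Each cyclic product of its entries is a Gauss sum on one manifold of dimension $2k$. We identify this sum with the trace of a product of orthogonal projections, which forces the matrix to be positive semi-definite. The functor is then obtained from the universal construction \cite{BHMV} and the Doplicher-Roberts theorem. That last step is due, in much greater generality, to McNamara and Wang \cite{MW}. The new input is the positivity.

\paragraph{Relation to existing literature}
In dimension three, the quantum theories of even lattices were constructed in \cite{Ma,Ga1} and classified in \cite{Ga2}. Belov and Moore \cite{BM} classified the spin theories, and Deloup and Gille \cite{DG} showed that abelian quantum invariants detect linking pairings. The description of the anomaly by a finite gauge theory in one more dimension comes from \cite{FHLT}. In higher dimensions the action goes back to Hopkins and Singer \cite{HS}, and zero-mode partition functions of closed manifolds are computed in \cite{Ji}. Our reciprocity formula extends those of \cite{BrM,De,DT}, and we obtain quadratic functions from bordism by Brown's method \cite{Br}. We know of no earlier construction of the functor $\Q$ for general lattices when $\ell>0$.

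\paragraph{Organization of the paper}
Section \ref{SecBack} fixes the bordism category. Section \ref{SecAct} treats the action and derives a Pontryagin square from it. Section \ref{SecPart} computes the partition function of a boundary, and Section \ref{SecPos} proves positivity. The functors are constructed in Section \ref{SecGlue}. Sections \ref{SecAn} and \ref{SecConst} deal with the anomaly and with constant lattices. Two appendices contain the facts about Gauss sums and bordism that we use. No proof depends on the results of \cite{M}.

\section{Background structures}\label{SecBack}

We write $k=2\ell+2$, $d=2k-1$, $I=[0,1]$ and $e(t)=\exp 2\pi it$. The letters $N$, $M$, $W$ denote compact manifolds of dimensions $d-1$, $d$, $d+1$.

Let $\Lambda$ be a lattice with a non-degenerate symmetric integral pairing. The group $\Gamma=\Lambda^*/\Lambda$ carries a perfect $\R/\Z$-valued pairing $b$, the discriminant pairing. A \emph{structure} $\xi$ consists of a CW complex $\X$, an oriented stable vector bundle on $\X$, and a local system $\bL$ on $\X$ of lattices isometric to $\Lambda$. We put $\V=\bL\otimes\R$ and $\bG=\bL^*/\bL$. A \emph{$\xi$-manifold} is a smooth manifold with a map to $\X$ and an identification of its stable normal bundle with the pulled back bundle. Wu structures and flat background fields are included by enlarging $\X$. All manifolds are $\xi$-manifolds unless we say otherwise, and coefficient groups are discrete.

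The objects of the bordism category $\mathcal B_\xi$ are closed $(d-1)$-manifolds in $\R^\infty$. Its morphisms are $d$-manifolds in $I\times\R^\infty$, cylindrical near the ends, up to deformation relative to the ends. Disjoint union makes it symmetric monoidal. The reflection of $I$ defines the mirror image $M^\dagger$ of a bordism. Every object $N$ has a dual $N^\vee$, with unit $\eta:\emptyset\to N^\vee\sqcup N$ the product of $N$ with a planar half circle. A bordism diffeomorphic to a cylinder can be deformed to a path of objects, whose mirror image is the reversed path. Such a bordism is therefore unitary: $M^\dagger=M^{-1}$. We always give $S^1\times N$ the structure of $\partial(D^2\times N)$.

\begin{definition}
A \emph{field theory functor} is a symmetric monoidal functor $\mathcal F$ from $\mathcal B_\xi$ to finite-dimensional $\Z_2$-graded Hilbert spaces, with unitary structure maps and with $\mathcal F(M^\dagger)=\mathcal F(M)^*$.
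\end{definition}

The inner products are positive definite, and the grading only enters through the sign rule in the symmetry. Forgetting it gives a monoidal dagger functor to Hilbert spaces, which is the requirement of \cite{M}.

For a compact pair $(X,Y)$ we set
\[
\E_X=H^{k-1}(X;\bG),\qquad m_j(X,Y)=\prod_{i\leq j}|H^i(X,Y;\bG)|^{(-1)^{j-i}}.
\]
We write $\beta:\E_X\to H^k(X;\bL)$ for the Bockstein map and $\delta$ for the connecting map of a pair. Finally, $\sigma(W;\bL)$ is the signature of the non-degenerate cup product form on
\[
V_W=\im\big(H^k(W,\partial W;\V)\to H^k(W;\V)\big).
\]
It is additive under gluing along closed manifolds, and it is a bordism invariant of closed $W$.

\section{Action}\label{SecAct}

\subsection{Definition and existence}

A gauge field is a differential cocycle $\check x=(a,h,\omega)$ of degree $k$ \cite{HS}. Thus $a$ is a $\bL$-valued cocycle, $\omega$ is a closed $\V$-valued form, and $h$ is a $\V$-valued cochain with $dh=\omega-a$. It is flat if $\omega=0$. Gauge fields refining a given cocycle $a$ exist, and they extend from submanifolds. On a closed $M$, the cup product gives a symmetric biadditive pairing $\int_M\check x\cup\check y\in\R/\Z$. It equals $\int_W\omega_x\wedge\omega_y$ if the fields extend over $W$, and $\int_M h_x\cup a_y$ if they are flat.

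\begin{definition}\label{DefAction}
An \emph{action} is an isomorphism invariant $S(M,\check x)\in\R/\Z$ of closed $d$-manifolds with a gauge field, which is additive under disjoint unions, vanishes for $\check x=0$, and satisfies
\begin{equation}\label{EqBound}
S(\partial W,\check x|_{\partial W})=\frac12\int_W\omega\wedge\omega \mod 1
\end{equation}
for every gauge field on a $\xi$-manifold $W$.
\end{definition}

\begin{proposition}\label{PropWu}
There is a unique class $\nu\in H^k(\X;\V/\bL^*)$ such that $\frac12\int_W x\cup x=\int_W x\cup\nu$ modulo $1$ for all $W$ and all $x\in H^k(W,\partial W;\bL)$. An action exists if and only if $\nu=0$. The class $\nu$ vanishes on every $\xi$-manifold of dimension at most $d$.
\end{proposition}
\begin{proof}
In the notation of Appendix \ref{AppBord}, $\frac12\int x\cup x$ modulo 1 is a character of $\Omega_{2k}(\K(\bL),\X)$. It vanishes on $S^k\times S^k$. By Lemma \ref{LemBord}(2), it comes from a unique character of $H_k(\X;\bL)$, that is, from a unique class $\nu$.

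Every class in this bordism group has a closed representative, obtained by doubling $W$ and extending $x$ by zero. So \eqref{EqBound} for closed $W$ forces $\nu=0$. Conversely, if $\nu=0$, Lemma \ref{LemExt} applies to $\frac12\int_W\omega\wedge\omega$ and gives a function $F$. Then $F(M,\check x)-F(M,0)$ is an action.

If $\dim X=n\leq d$, take $W=D^{2k-n}\times X$. Then $H^k(W,\partial W;\bL)\simeq H_k(X;\bL)$ and all squares vanish, so $\nu|_X=0$.
\end{proof}

Thus, for every local system, there is an action on manifolds endowed with a trivialization of $\nu$, and every manifold of dimension at most $d$ admits one. From now on we fix $\xi$ and an action $S$.

\begin{remark}
For constant $\Lambda$ we have $\nu=\nu_k\otimes c/2$, where $\nu_k$ is the ordinary Wu class and $c\in\Lambda$ is characteristic. A Wu structure in the sense of \cite{M} trivializes this class. In \cite{M} the same expression is used for non-constant local systems, and we do not rely on that identification. Definition \ref{DefAction} records properties stated in \cite[Section 4]{M} for the action defined there. Our results apply to that action on any class of manifolds on which it has them.
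\end{remark}

\subsection{Flat fields}

Let $M$ be closed and put $\mathsf T_M=H^k_{\rm tors}(M;\bL)$. Its elements are represented by $\bL$-valued cocycles $dg$, with $g$ a $\V$-valued cochain. The linking pairing is
\begin{equation}\label{EqLink}
{\rm lk}([dg],a)=-\int_M g\cup a \mod 1 .
\end{equation}
Here $g$ ranges over representatives of $H^{k-1}(M;\V/\bL)$, the Pontryagin dual of $H^k(M;\bL^*)$. The radical of ${\rm lk}$ is therefore the kernel $\mathsf K_M=\beta(\E_M)$ of the map to $H^k(M;\bL^*)$. Refinements, tameness and the phase $\gamma$ are defined in Appendix \ref{AppGauss}.

\begin{proposition}\label{PropQuad}
We have $S(\check x+\check y)=S(\check x)+S(\check y)+\int_M\check x\cup\check y$. On flat fields, $S$ depends only on $[a]\in\mathsf T_M$ and defines a refinement $q_M$ of ${\rm lk}$.
\end{proposition}
\begin{proof}
The difference between the two sides vanishes on boundaries, so it is a bordism invariant of $(M,[a_x],[a_y])$. It vanishes if either field does, hence is zero by Lemma \ref{LemBord}(1). Two flat fields with the same class $[a]$ differ, up to gauge equivalence, by a closed $(k-1)$-form $j$. They are joined by a field on $I\times M$ with curvature $dt\wedge j$, whose square is zero.
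\end{proof}

We call $M$ \emph{tame} if $q_M$ is tame, that is, if it vanishes on $\mathsf K_M$.

\subsection{The Pontryagin square}

\begin{proposition}\label{PropP}
There are functions $P:H^k(W,\partial W;\bG)\to\R/\Z$ with the following properties.
\begin{enumerate}
\item Let $z$ be a $\bL^*$-valued cocycle on $W$ which is $\bL$-valued on $\partial W$, and let $\check z=(z,h,\omega)$ refine it. Then
\begin{equation}\label{EqP}
P(z\bmod\Lambda)=\frac12\int_W\omega\wedge\omega-S(\partial W,\check z|_{\partial W}).
\end{equation}
\item $P$ is \emph{local}: it is preserved by extension by zero along codimension $0$ embeddings.
\item $P$ refines the cup product pairing.
\end{enumerate}
\end{proposition}
\begin{proof}
The pair $(W,z)$ represents a class in $\Omega_{2k}(\K(\bL^*),\K(\bL))$. Given a relative bordism between two such pairs, extend the differential refinements over it. Apply Stokes' theorem to $\omega\wedge\omega$, and \eqref{EqBound} to the lateral boundary, where the cocycle is $\bL$-valued. This shows that the right-hand side of \eqref{EqP} is a character of the bordism group.

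On $(S^k\times S^k,\mu\alpha+\lambda\alpha')$ with $\mu\in\Lambda^*$ and $\lambda\in\Lambda$, its value is $(\mu,\lambda)=0$ modulo 1. By Lemma \ref{LemBord}(3) it descends to a character $P$ of $\Omega_{2k}(\K(\bG),\X)$. Extension by zero does not change a relative bordism class, which gives locality.

By locality and doubling, it suffices to check the last property for closed $W$. Lemma \ref{LemBord}(1) reduces this to $S^k\times S^k$. There all classes lift to $\Lambda^*$, and the property follows from \eqref{EqP}.
\end{proof}

The radical of the cup product pairing on $H^k(W,\partial W;\bG)$ is $\delta(\E_{\partial W})$. Given $u\in\E_{\partial W}$, choose a $\bL^*$-valued cochain $g$ on $W$ whose restriction represents $u$. Applying \eqref{EqP} to $(dg,-g,0)$ gives
\begin{equation}\label{EqRad}
P(\delta u)=-q_{\partial W}(\beta u).
\end{equation}
Hence $P$ is tame if and only if $\partial W$ is tame.

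\section{Partition function}\label{SecPart}

\subsection{Definition}

A \emph{signature defect} is an additive invariant $\tau(M)\in\R/\Z$ of closed $d$-manifolds such that $\tau(\partial W)=\sigma(W;\bL)/8$ for all $W$. By Lemma \ref{LemExt}, one exists if and only if $8$ divides $\sigma(W;\bL)$ for all closed $W$. Given $\tau$, we set
\begin{equation}\label{EqZ}
Z(M)=e(-\tau(M))\,m_{k-1}(M)^{1/2}\,\gamma(q_M),
\end{equation}
which is \eqref{EqIntro}. It is multiplicative under disjoint unions. The cylinder with boundary $M\sqcup M^\dagger$ shows that $q_M$ and $\tau$ change sign under reflection, so $Z(M^\dagger)=\overline{Z(M)}$.

\subsection{Partition function on boundaries}

Write $\langle q\rangle$ for the mean value of $e(q)$ over a finite group, and define
\begin{equation}\label{EqG}
\G(W)=|\Gamma|^{-\chi(W)/2}\,m_k(W,\partial W)\,\langle -P\rangle .
\end{equation}

\begin{lemma}\label{LemMod}
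For any tame refinement $P$ of the cup product pairing, $|\G(W)|^2=m_{k-1}(\partial W)$.
\end{lemma}
\begin{proof}
Put $M=\partial W$ and $A=H^k(W,M;\bG)$, with radical $A^\perp$. The definition of $m_j$, the exact sequence of the pair and Poincar\'e duality give respectively
\[
|A|=m_k(W,M)\,m_{k-1}(W,M),\qquad
|A^\perp|=\frac{m_{k-1}(M)\,m_{k-1}(W,M)}{m_{k-1}(W)},\qquad
|\Gamma|^{\chi(W)}=\frac{m_k(W,M)}{m_{k-1}(W)} .
\]
Now substitute $|\langle -P\rangle|^2=|A^\perp|/|A|$.
\end{proof}

\begin{proposition}[Reciprocity]\label{PropRec}
If $M=\partial W$, then
\[
\G(W)=e\big(-\sigma(W;\bL)/8\big)\,m_{k-1}(M)^{1/2}\,\gamma(q_M).
\]
In particular, $Z(\partial W)=\G(W)$.
\end{proposition}
\begin{proof}
If $M$ is not tame, both sides vanish by \eqref{EqRad}. Assume that $M$ is tame. Let $Q=P\oplus q_M$ on $H^k(W,M;\bG)\oplus\mathsf T_M$. Then $\gamma(Q)\neq0$, and by Lemma \ref{LemMod} we must show that $\gamma(Q)=e(\sigma(W;\bL)/8)$.

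Let $\mathsf C$ be the group of $\bL^*$-valued $k$-cocycles on $W$ whose restriction to $M$ is $\bL$-valued and represents a torsion class. For $z\in\mathsf C$ put $\iota(z)=(z\bmod\Lambda,\,[z|_M])$, and let $v(z)\in V_W$ be the real class of $z$. Taking a refinement which is flat on $M$ in \eqref{EqP}, we get
\begin{equation}\label{EqQv}
Q(\iota(z))=\tfrac12 v(z)^2 \mod 1.
\end{equation}
In particular $Q$ vanishes on $\mathsf J=\iota(\ker v)$. We claim that
\begin{equation}\label{EqPerp}
\mathsf J^\perp=\iota(\mathsf C)+\mathsf K_M .
\end{equation}
The inclusion $\supset$ follows by polarizing \eqref{EqQv}.

For the converse, let $(B,a)\in\mathsf J^\perp$. Choose a $\bL^*$-valued cochain $c$ such that $c\bmod\Lambda$ is a relative cocycle representing $B$, and $c|_M$ is a $\bL$-valued cocycle representing $a$. Then $dc$ defines a class in $H^{k+1}(W,M;\bL)$. The elements of $\ker v$ are the cocycles $dg\in\mathsf C$ with $g$ a $\V$-valued cochain. By \eqref{EqLink} and Stokes' theorem, the pairing of $\iota(dg)$ with $(B,a)$ is
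\[
\int_W dg\cup c-\int_M g\cup c=\int_W g\cup dc .
\]
The classes of these cochains $g$ fill out the kernel of
\[
H^{k-1}(W;\V/\bL^*)\to H^k(M;\bG),\qquad [g]\mapsto[dg|_M].
\]
Indeed, for a class in the kernel one can add a $\bL^*$-valued cochain to $g$ so that $dg|_M$ becomes $\bL$-valued. The Pontryagin dual of this map is $\pm\delta\beta:\E_M\to H^{k+1}(W,M;\bL)$. Since $[dc]$ annihilates the kernel, $[dc]=\delta\beta u$ for some $u$. After replacing $a$ by $a-\beta u$ we have $dc=dc'$, with $c'$ a $\bL$-valued cochain vanishing on $M$. Then $(B,a)=\iota(c-c')$, which proves \eqref{EqPerp}.

The function $Q$ is invariant under translation by $\mathsf K_M$. By \eqref{EqRed}, \eqref{EqQv} and \eqref{EqPerp}, the periodic function $e(v^2/2)$ on the lattice $L=v(\mathsf C)$ has non-zero mean value, with phase $\gamma(Q)$.

The lattice $L$ contains the image $L_0$ of $H^k(W,M;\bL^*)$, which spans $V_W$. By Poincar\'e duality, $L_0^*$ consists of the elements of $V_W$ coming from $H^k(W;\bL)$. These also lie in $L$, so $L^*\subset L_0^*\subset L$. Translation by $w\in L^*$ multiplies $e(v^2/2)$ by $e(w^2/2)$. As the mean value is non-zero, $L^*$ is even. Milgram's formula now gives $\gamma(Q)=e(\sigma(W;\bL)/8)$.
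\end{proof}

\section{Reflection positivity}\label{SecPos}

We isolate the properties needed to construct the functor, because Section \ref{SecWilson} uses them in a second situation.

\begin{definition}\label{DefDatum}
A \emph{Gauss datum} is a pair $(P,Z)$. Here $P$ is a local refinement of the cup product pairings on the groups $H^k(W,\partial W;\bG)$, and $Z$ is a multiplicative invariant of closed $d$-manifolds. We require $Z(M^\dagger)=\overline{Z(M)}$ and $Z(\partial W)=\G(W)$, with $\G$ defined from $P$ by \eqref{EqG}.
\end{definition}

Fix a Gauss datum and an object $N$. The cup product vanishes on $H^k(D^2\times N,S^1\times N;\bG)\simeq H^{k-2}(N;\bG)$, so $P$ is a character of this group. We call $N$ \emph{tame} if this character is trivial. For the datum of Section \ref{SecPart}, this means that $S^1\times N$ is tame.

\subsection{Cyclic products}

Let $M_1,\dots,M_m$ be bordisms from $\emptyset$ to $N$. Given a sequence $\mathbf i=(i_1,\dots,i_r)$ with $r\geq0$, choose disjoint arcs $J_1,\dots,J_r\subset\partial D^2$ in cyclic order. Gluing along $J_s\times N$, we form
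\[
W_{\mathbf i}=(D^2\times N)\cup\bigsqcup_{s=1}^r(J_s\times M_{i_s}).
\]
We embed it in $\C\times\R^\infty$ by sending $(\zeta,(t,y))\in J_s\times M_{i_s}$ to $((2-t)\zeta,y)$. Its normal bundle is pulled back from those of $N$ and the $M_i$, so it is a $\xi$-manifold after rounding corners. The part of the boundary between two consecutive arcs lies over a U-shaped curve in $\C$. Straightening these curves, and numbering the arcs in the appropriate direction, we find
\begin{equation}\label{EqFlower}
\partial W_{\mathbf i}=\bigsqcup_{s\in\Z_r}M_{i_s}^\dagger\circ M_{i_{s+1}}\quad(r\geq1),\qquad \partial W_\emptyset=S^1\times N .
\end{equation}

\begin{proposition}\label{PropTrace}
If $N$ is not tame, then $\G(W_{\mathbf i})=0$ for all $\mathbf i$. If $N$ is tame, there are numbers $c_i>0$ and orthogonal projections $\Pi_i$ on a finite-dimensional Hilbert space such that, for all $\mathbf i$,
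\[
\G(W_{\mathbf i})=|\E_N|^{1/2}\,c_{i_1}\cdots c_{i_r}\,\tr(\Pi_{i_1}\cdots\Pi_{i_r}).
\]
The trace is normalized by $\tr 1=1$.
\end{proposition}
\begin{proof}
Write $W=W_{\mathbf i}$. The interior of $W$ is the union of the open set $\mathring D^2\times N$ and its closed complement $\bigsqcup_s\mathring J_s\times M_{i_s}$. Cohomology with compact supports and coefficients in $\bG$ gives an exact sequence
\begin{equation}\label{EqLES}
\cdots\to H^{j-2}(N)\to H^j(W,\partial W)\to\bigoplus_sH^{j-1}(M_{i_s})\to H^{j-1}(N)\to\cdots ,
\end{equation}
in which the last map is the sum of the restrictions. For $j=k$ we denote this map by $\res:\bigoplus_s\E_{M_{i_s}}\to\E_N$.

A class coming from $H^{k-2}(N)$ is supported near $\{0\}\times N$ and can be moved into a collar of $\partial W$. It therefore lies in the radical. By locality, $P$ is given on these classes by the character defining the tameness of $N$. If this character is non-trivial, $\G(W)=0$. Otherwise $P$ descends to $\ker(\res)$, and we assume this from now on.

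Consider words $w=(i_1,u_1)\cdots(i_r,u_r)$ with $u_s\in\E_{M_{i_s}}$. Call $w$ closed if $\sum_su_s|_N=0$. For such a word put $f(w)=P(B)$, where $B\in H^k(W_{\mathbf i},\partial W_{\mathbf i})$ is any class mapping to $(u_1,\dots,u_r)$. The sequence \eqref{EqLES} is compatible with extension by zero, so locality gives four properties.
\begin{enumerate}
\item $f$ is invariant under cyclic permutations. The two manifolds are related by an isotopy of $\C$.
\item $f(ww')=f(w)+f(w')$ for closed words $w$, $w'$. Cutting $D^2$ along a chord exhibits $W_{\mathbf i}\sqcup W_{\mathbf i'}$ inside $W_{\mathbf i\mathbf i'}$.
\item $f$ is unchanged if a letter $(i,0)$ is deleted. The manifold with one arc fewer is contained in $W$.
\item $f$ is unchanged if $(i,u)(i,u')$ is replaced by $(i,u+u')$. Replacing the two arcs by one arc containing both enlarges $W$, and extension by zero adds the two classes.
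\end{enumerate}

Let $\mathsf F$ be the free product of the groups $\E_{M_1},\dots,\E_{M_m}$, and let $\mathsf R$ be the kernel of the restriction homomorphism $\mathsf F\to\E_N$. By properties 3 and 4, $f$ is a function on $\mathsf R$. By property 2 it is a homomorphism, and by property 1 it is invariant under conjugation by $\mathsf F$.

Since $\mathsf R$ has finite index, the character $e(-f)$ induces a finite-dimensional unitary representation of $\mathsf F$. Its normalized trace is $e(-f)$ on $\mathsf R$ and zero elsewhere. Let $\Pi_i$ be the average of this representation over the finite subgroup $\E_{M_i}$. It is an orthogonal projection, and
\[
\tr(\Pi_{i_1}\cdots\Pi_{i_r})=\frac{\langle -P\rangle}{|\im(\res)|}.
\]

It remains to collect the positive factors. From \eqref{EqLES} and the definition of $W$,
\[
m_k(W,\partial W)=\frac{m_{k-2}(N)\prod_sm_{k-1}(M_{i_s})}{|\im(\res)|},\qquad
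\chi(W)=\chi(N)+\sum_s\chi(M_{i_s},N).
\]
Poincar\'e duality on $N$ gives $|\Gamma|^{\chi(N)}=m_{k-2}(N)^2/|\E_N|$. The formula follows with $c_i=|\Gamma|^{-\chi(M_i,N)/2}m_{k-1}(M_i)$.
\end{proof}

\subsection{Positivity}

\begin{corollary}\label{CorPos}
The matrix $H_{ij}=Z(M_i^\dagger\circ M_j)$ is positive semi-definite, of rank at most $|\E_N|^{1/2}$. Moreover, $Z(S^1\times N)$ equals $|\E_N|^{1/2}$ if $N$ is tame and $0$ otherwise.
\end{corollary}
\begin{proof}
The last statement is the case $r=0$ of Proposition \ref{PropTrace}. The matrix $H$ is Hermitian, and \eqref{EqFlower} gives $\Tr H^r=\sum_{\mathbf i}\G(W_{\mathbf i})$ for $r\geq1$, the sum being over sequences of length $r$. If $N$ is not tame, then $\Tr H^2=0$ and $H=0$.

Otherwise put $T=\sum_ic_i\Pi_i\geq0$. We get $\Tr p(H)=|\E_N|^{1/2}\tr p(T)$ for all polynomials with $p(0)=0$. As the spectra are finite, this holds for all functions with $p(0)=0$. The indicator function of $(-\infty,0)$ shows that $H\geq0$, and that of $(0,\infty)$ bounds the rank.
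\end{proof}

\section{Gluing}\label{SecGlue}

\subsection{Construction of the functor}

We use the following form of the Doplicher-Roberts theorem \cite{DR,Mu}. Let $\mathcal C$ be a $\C$-linear symmetric monoidal dagger category with unitary symmetry, duals, direct sums, subobjects and finite-dimensional morphism spaces. Assume that ${\rm End}(1)=\C$ and that $f^\dagger f=0$ implies $f=0$. Then $\mathcal C$ has a linear symmetric monoidal dagger functor to finite-dimensional graded Hilbert spaces, unique up to unitary monoidal isomorphism. (The graded statement reduces to the even one on correcting the symmetry by the twist; see \cite{Mu}.) The passage from positivity to a functor below is the argument of \cite{MW}, which is short in our setting.

\begin{proposition}\label{PropFunctor}
For every Gauss datum $(P,Z)$ there is a field theory functor $\Q$ with partition function $Z$, unique up to unitary monoidal isomorphism. For $M:N\to N$ it satisfies
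\begin{equation}\label{EqTr}
\Tr\Q(M)=Z\big(\eta^\dagger(1\otimes M)\eta\big).
\end{equation}
In particular, $\dim\Q(N)=Z(S^1\times N)$.
\end{proposition}
\begin{proof}
Linearize $\mathcal B_\xi$ over $\C$, extending $Z$ linearly and $\dagger$ antilinearly. Call $f:N\to N'$ negligible if $Z(v(f\otimes1_{N''})u)=0$ for all $N''$, all $u:\emptyset\to N\sqcup N''$ and all $v:N'\sqcup N''\to\emptyset$. The negligible morphisms form a monoidal ideal stable under $\dagger$. Let $\mathcal C$ be the quotient.

A morphism $f:\emptyset\to N$ is negligible exactly when it lies in the null space of the form $Z(g^\dagger f)$. By Corollary \ref{CorPos}, $\mathcal C(\emptyset,N)$ is a finite-dimensional Hilbert space. Multiplicativity of $Z$ gives $\mathcal C(\emptyset,\emptyset)=\C$. Duality identifies $\mathcal C(N,N')$ with $\mathcal C(\emptyset,N^\vee\sqcup N')$ through $f\mapsto\hat f=(1\otimes f)\eta$. If $\sum_if_i^\dagger f_i=0$, then $\sum_i\|\hat f_i\|^2=0$, so all the $f_i$ vanish.

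After adjoining direct sums and images of projections, $\mathcal C$ therefore satisfies the hypotheses of the Doplicher-Roberts theorem. This gives $\Q$. Any field theory functor $\mathcal F$ with partition function $Z$ satisfies $\|\mathcal F(\hat f)\|^2=Z(\hat f^\dagger\hat f)$. It thus factors through $\mathcal C$, and uniqueness follows.

Define a positive operator $\rho$ on $\Q(N)$ by $\Tr(\rho A)=\langle\Q(\eta),(1\otimes A)\Q(\eta)\rangle$. Let $s$ be the symmetry of $N\sqcup N$, and put $\theta=(\eta^\dagger\otimes1)(1\otimes s)(\eta\otimes1)$. Write $\Q(\eta)=\sum_j\sqrt{\rho_j}\,v'_j\otimes v_j$ with orthonormal homogeneous vectors. Then $\Q(\theta)v_j=\pm\rho_jv_j$, so $\Q(\theta)$ is $\rho$ times the grading operator. But $\theta$ is diffeomorphic to a cylinder, so $\Q(\theta)$ is unitary. Hence $\rho=1$, which is \eqref{EqTr}.
\end{proof}

\subsection{Main theorem}

By Propositions \ref{PropP} and \ref{PropRec}, the Pontryagin square and \eqref{EqZ} form a Gauss datum. Corollary \ref{CorPos} and Proposition \ref{PropFunctor} now give:

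\begin{theorem}\label{ThMain}
Let $\ell\geq0$, and let $\xi$ be any structure, with any local system $\bL$ of non-degenerate integral lattices. For every action $S$ and every signature defect $\tau$, there is a field theory functor $\Q$ on $\mathcal B_\xi$ whose partition function is \eqref{EqZ}. It is unique up to unitary monoidal isomorphism. For every object $N$,
\[
\dim\Q(N)=\begin{cases}|H^{2\ell+1}(N;\bG)|^{1/2}&\text{if $N$ is tame,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\subsection{The discretely gauged theory}

Let $\xi^{\rm flat}$ be the structure $\xi$ together with a flat gauge field $\check x$. It is obtained by replacing $\X$ with the bundle of spaces $K(\V/\bL,k-1)$ over it. The group $\E_M$ acts on classes of flat fields through $\bG\subset\V/\bL$. The partition function of the gauged theory is defined in \cite[(6.1)]{M} as
\begin{equation}\label{EqR}
\mathcal R(M,\check x)=\frac1{m_{k-2}(M)}\sum_{u\in\E_M}e\big(S(M,\check x+u)\big).
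\end{equation}

\begin{theorem}\label{ThGauged}
For every structure $\xi$ and every action $S$, there is a field theory functor on the whole category $\mathcal B_{\xi^{\rm flat}}$ with partition function \eqref{EqR}. It is unique up to unitary monoidal isomorphism. Its state space on $(N,\check x)$ has dimension $|H^{2\ell+1}(N;\bG)|$ if $N$ is tame, and is zero otherwise.
\end{theorem}
\begin{proof}
Since $\mathsf K_M$ is the radical of the linking pairing, \eqref{EqR} equals $m_{k-1}(M)\,e(S(M,\check x))$ if $M$ is tame, and zero otherwise. Consider $\bL\oplus\bL(-1)$, where the pairing on the second summand is negated, with the action $S(\check x_1)-S(\check x_2)$. All its twisted signatures vanish. The function $\tau(M,\check x)=-S(M,\check x)$ vanishes on boundaries of $\xi^{\rm flat}$-manifolds by \eqref{EqBound}, so it is a signature defect. As $\gamma(q_M\oplus-q_M)=|\gamma(q_M)|^2$, the partition function \eqref{EqZ} of these data is \eqref{EqR}. Apply Theorem \ref{ThMain}.
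\end{proof}

\begin{remark}\label{RemCorrection}
The state spaces in \cite[Theorem 10.5]{M} are too small for \eqref{EqR}. Take $\Lambda=\sqrt2\,\Z$, $N=S^{k-1}\times S^{k-1}$ and $\check x=0$. There is no torsion, and the K\"unneth formula gives $\mathcal R(S^1\times N,0)=m_{k-1}(S^1\times N)=|\E_N|=4$. The gluing formula makes this number the trace of the idempotent assigned to $I\times N$. The state space constructed in \cite{M} has dimension $2$.
\end{remark}

\section{Anomaly}\label{SecAn}

Rational bordism is rational homology, so there is a class $\varsigma\in H^{2k}(\X;\R/\Z)$ with $\int_W\varsigma=\sigma(W;\bL)/8$ for all closed $W$. Let $\xi^+$ be the structure defined by the homotopy fiber of $\varsigma$. Every $\xi$-manifold of dimension at most $d$ admits a $\xi^+$-structure, for degree reasons. Closed $\xi^+$-manifolds have twisted signature divisible by $8$. There is thus a signature defect $\tau^+$ for $\xi^+$, and Theorem \ref{ThMain} gives a functor $\Q^+$ on $\mathcal B_{\xi^+}$ for every action.

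\begin{theorem}\label{ThAnomaly}
The following are equivalent.
\begin{enumerate}
\item $\sigma(W;\bL)$ is divisible by $8$ for every closed $\xi$-manifold $W$.
\item There is an invertible field theory functor $\mathcal I$ on $\mathcal B_{\xi^+}$ such that $\Q^+\otimes\mathcal I$ is isomorphic to the pullback of a field theory functor on $\mathcal B_\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the first condition and pick a signature defect $\tau$ for $\xi$. Then $\tau-\tau^+$ is a signature defect for the zero lattice on $\xi^+$-manifolds. Theorem \ref{ThMain} gives a functor $\mathcal I$ whose state spaces are lines and whose partition function has modulus one, so $\mathcal I$ is invertible. By uniqueness, $\Q^+\otimes\mathcal I$ is the pullback of $\Q$.

Assume the second condition. The partition function of $\mathcal I$ is positive on boundaries. We recall the reason, for which see also \cite{FH,Yo}. It is positive on doubles, hence on the boundary of a $2k$-disk. The two halves of the boundary of a handle therefore define vectors in a line with positive inner product, and so a surgery does not change the phase.

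Let $W$ be a closed connected $\xi$-manifold. Let $W_0$ be the complement of an open disk, and let $W_1$ be the mirror image of the closed disk. Both admit $\xi^+$-structures, as they have no cohomology in degree $2k$. Their boundaries are isomorphic as $\xi$-manifolds, so $\Q^+\otimes\mathcal I$ takes the same value on them. But
\[
\Q^+(\partial W_0)=e\big(-\sigma(W;\bL)/8\big)|\Gamma|^{-1/2},\qquad \Q^+(\partial W_1)=|\Gamma|^{-1/2},
\]
and $\mathcal I$ is positive on both. Hence $8$ divides $\sigma(W;\bL)$.
\end{proof}

\begin{corollary}
Suppose that $\bL$ has finite monodromy, as it does when $\Lambda$ is definite. If $\xi$ trivializes the ordinary Wu class $\nu_k$, or if $8$ divides $\sign\Lambda$, then every action has a quantum theory $\Q$ on $\mathcal B_\xi$. For a constant even lattice and oriented manifolds, the conditions of Theorem \ref{ThAnomaly} hold if and only if $8$ divides $\sign\Lambda$.
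\end{corollary}
\begin{proof}
The bundle $\V$ is a sum of a positive and a negative definite flat bundle. The signature theorem with flat orthogonal coefficients \cite{APS} gives $\sigma(W;\bL)=\sign(\Lambda)\,\sigma(W)$ for closed $W$. If $\nu_k=0$, the intersection form of $W$ is even and unimodular, so $8$ divides $\sigma(W)$. For the last statement take $W=\C P^k$.
\end{proof}

\section{Constant lattices}\label{SecConst}

In this section $\xi$ consists of an orientation and a trivialization of $\nu_k$, and the local system is constant. For $\ell=0$ we are dealing with spin manifolds.

\subsection{Normalization}

We fix an action $S_1$ for the lattice $\Z$ such that $S_1(-\check x)=S_1(\check x)$. To obtain one, allow all local systems with fiber $\Z$. Their reductions modulo 2 are constant, so $\nu=0$, and Proposition \ref{PropWu} gives an action invariant under the automorphism $-1$. Proposition \ref{PropQuad} then gives $2S_1(\check x)=\int\check x\cup\check x$ and $S_1(n\check x)=n^2S_1(\check x)$.

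If $\Lambda$ has Gram matrix $K$, we use the action
\[
S_\Lambda(\check x)=\sum_iK_{ii}S_1(\check x_i)+\sum_{i<j}K_{ij}\int_M\check x_i\cup\check x_j .
\]
It is independent of the basis, being determined by its polarization and by $S_\Lambda(\lambda\otimes\check x)=(\lambda,\lambda)S_1(\check x)$. Write $q^\Lambda_M$ and $q^1_M$ for the associated refinements. Proposition \ref{PropRec} for the lattice $\Z$ reads $\gamma(q^1_{\partial W})=e(\sigma(W)/8)$, which is the formula of \cite{BrM}. Thus $e(\tau(M))=\gamma(q^1_M)^{\sign\Lambda}$ defines a signature defect. We obtain a functor $\Q_\Lambda$ with partition function
\[
Z_\Lambda(M)=m_{k-1}(M)^{1/2}\,\gamma(q_M^\Lambda)\,\gamma(q^1_M)^{-\sign\Lambda}.
\]

\begin{proposition}\label{PropTame}
Every $N$ is tame. Hence $\dim\Q_\Lambda(N)=|H^{2\ell+1}(N;\Gamma)|^{1/2}$ for every Wu structure.
\end{proposition}
\begin{proof}
Let $t$ generate $H^1(S^1;\Z)$. By \eqref{EqRad}, we must show that $q^\Lambda_{S^1\times N}$ vanishes on $a=\beta(t\times u)$ for all $u\in H^{k-2}(N;\Gamma)$. The components $a_i$ satisfy $\sum_iK_{ji}a_i=0$. They lie in the isotropic subgroup $t\times H^{k-1}_{\rm tors}(N;\Z)$, on which $q^1$ is a character of order at most 2. The diagonal of a symmetric matrix over $\Z_2$ lies in its row space, so $K_{ii}\equiv\sum_jc_jK_{ji}$ modulo 2 for some integers $c_j$. Therefore
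\[
q^\Lambda(a)=q^1\Big(\sum_iK_{ii}a_i\Big)=q^1\Big(\sum_{i,j}c_jK_{ji}a_i\Big)=0.\qedhere
\]
\end{proof}

\subsection{Classification}

\begin{theorem}\label{ThClass}
For every $\ell\geq0$, the functors $\Q_\Lambda$ and $\Q_{\Lambda'}$ are isomorphic as monoidal functors if and only if the discriminant pairings $(\Gamma,b)$ and $(\Gamma',b')$ are isomorphic.
\end{theorem}
\begin{proof}
Two lattices with isomorphic discriminant pairings become isometric after adding unimodular lattices \cite{Du}. Odd indefinite unimodular lattices are diagonal \cite{MH}, so it is enough to add copies of $\langle1\rangle$ and $\langle-1\rangle$. We have $Z_{\Lambda_1\oplus\Lambda_2}=Z_{\Lambda_1}Z_{\Lambda_2}$ and $Z_{\langle\pm1\rangle}=1$. Hence $Z_\Lambda=Z_{\Lambda'}$, and the functors are isomorphic by Theorem \ref{ThMain}.

Conversely, suppose that $Z_\Lambda=Z_{\Lambda'}$. Let $n_{ij}$, $1\leq i\leq j\leq m$, be integers. Consider the even symmetric matrix with diagonal entries $2n_{ii}$ and off-diagonal entries $n_{ij}$. It is the intersection matrix of a manifold $W$ obtained by attaching $m$ handles of index $k$ to a disk \cite{Wa1}; for $k=2$ one uses a framed link. As the matrix is even, $W$ admits a Wu structure. All classes in $H^k(W,\partial W;\Gamma)=\Gamma^m$ lift to $\Lambda^*$, so \eqref{EqP} and Proposition \ref{PropRec} give
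\[
Z_\Lambda(\partial W)=|\Gamma|^{-(m+1)/2}\sum_{g\in\Gamma^m}e\Big(-\sum_{i\leq j}n_{ij}\,b(g_i,g_j)\Big).
\]
The case $m=0$ gives $|\Gamma|=|\Gamma'|$. By Fourier inversion in the $n_{ij}$, the two groups have the same number of $m$-tuples with any given Gram matrix. Applied to a list of all the elements of $\Gamma$, this yields a map of sets $\Gamma\to\Gamma'$ preserving the pairings. It is injective because $b$ is perfect, hence bijective. It is then additive because $b'$ is perfect.
\end{proof}

The signature, which appears modulo 24 in the three-dimensional classification of \cite{BM}, is absent here because $\tau$ cancels the framing anomaly.

\subsection{Wilson operators}\label{SecWilson}

\begin{theorem}\label{ThWilson}
Each space $\Q_\Lambda(N)$ carries an irreducible unitary projective representation $u\mapsto U_u$ of $H^{2\ell+1}(N;\Gamma)$ with
\begin{equation}\label{EqComm}
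U_uU_v=e\Big(\pm\int_Nu\cup v\Big)U_vU_u ,
\end{equation}
the sign depending only on orientation conventions. For every bordism $M:N\to N'$ and every $u\in H^{2\ell+1}(M;\Gamma)$, the operators $U_{u|_{N'}}\Q_\Lambda(M)$ and $\Q_\Lambda(M)U_{u|_N}$ agree up to a phase.
\end{theorem}
\begin{proof}
Every discriminant pairing is that of an even lattice \cite{Wa2}, so by Theorem \ref{ThClass} we may assume that $\Lambda$ is even. We will couple the theory to a $\Gamma$-valued background of degree $k$.

\emph{The function $P$ is a cohomology operation.} Put $\kappa_{ii}=K_{ii}/2$ and $\kappa_{ij}=K_{ij}$ for $i<j$, so that $S_\Lambda=\sum_{i\leq j}\kappa_{ij}\int\check x_i\cup\check x_j$. In \eqref{EqP}, the components $z_i$ are real cocycles, integral on $\partial W$. The connection of $\check z_i\cup\check z_j$ has differential $\omega_i\wedge\omega_j-z_i\cup z_j$. Stokes' theorem therefore gives
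\[
P(z\bmod\Lambda)=\int_W\sum_{i\leq j}\kappa_{ij}\,z_i\cup z_j .
\]
The integrand defines a class in $H^{2k}(K(\Lambda^*,k),K(\Lambda,k);\R/\Z)$. By the homology version of Lemma \ref{LemBord}(3), it is pulled back from a class $\wp\in H^{2k}(K(\Gamma,k);\R/\Z)$, and $P(B)=\int_WB^*\wp$.

\emph{The theory with backgrounds.} Let $Y$ be the homotopy fiber of $\wp$, and let $\xi'$ be the structure with base $\X\times Y$. A $\xi'$-manifold carries a $\Gamma$-valued class $C$ of degree $k$. We regard $\xi$-manifolds as $\xi'$-manifolds through the base point of $Y$. The function $P'(B)=P(B)+\int_WC\cup B$ is a local refinement, and we write $\G'$ for its sum \eqref{EqG}. If $W$ is closed, then $P(C)=0$. So $P'(B)=P(B+C)$ and $\G'(W)=\G(W)=1$.

Call a closed $\xi'$-manifold $M$ tame if $P'$ vanishes on $I\times M$. By locality, $P'$ is tame on $W$ exactly when $\partial W$ is tame. Suppose that $W=W_1\cup_MW_2$ with $M$ tame. Then $P'$ vanishes on the subgroup $\mathsf J$ of classes supported in a bicollar of $M$, and $\mathsf J^\perp$ consists of the sums of classes extended by zero from $W_1$ and $W_2$. By \eqref{EqRed}, the phase of $\G'$ is multiplicative under such gluings.

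Lemma \ref{LemExt} gives an additive function $F$ on tame manifolds such that $e(F(\partial W))$ is the phase of $\G'(W)$. Put $Z'=m_{k-1}^{1/2}\,e(F)$ on tame manifolds and $Z'=0$ on the others. By Lemma \ref{LemMod}, $(P',Z')$ is a Gauss datum.

On tame $\xi$-manifolds, $Z'/Z_\Lambda$ defines a character of a subgroup of the $\xi$-bordism group. Extend it to the whole group, and divide $Z'$ by its value on the underlying $\xi$-manifold. Now $Z'$ extends $Z_\Lambda$. Proposition \ref{PropFunctor} gives a functor $\Q'$ on $\mathcal B_{\xi'}$, whose restriction to $\mathcal B_\xi$ we identify with $\Q_\Lambda$ by uniqueness.

\emph{The operators.} Let $M$ be a $\xi$-bordism and $C\in H^k(M,\partial M;\Gamma)$. Then $C$ lifts to a map $(M,\partial M)\to(Y,*)$, and two lifts differ by an element of $H^d(M,\partial M;\R/\Z)$. After a homotopy, they agree outside finitely many disks and are constant on the boundaries of these disks. The space $\Q_\Lambda(S^{d-1})$ is a line, and every such disk defines a vector in it of squared norm $|\Gamma|^{-1/2}$. Thus $\Q'(M,C)$ is well defined up to a phase.

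Let $t$ generate $H^1(I,\partial I;\Z)$, and put $U_u=\Q'(I\times N,t\times u)$. These operators are unitary and form a projective representation. For $u\in\E_M$, the classes $t\times u|_N$ and $t\times u|_{N'}$ in the two collars agree in $H^k(M,\partial M;\Gamma)$, because $\delta(u|_{\partial M})=0$. This proves the last assertion of the theorem.

\emph{The commutator.} Let $\Sigma$ be a torus in $\R^3$ minus a disk. It retracts onto $S^1\vee S^1$, so the maps defining $U_u$ and $U_v$ give a $\xi'$-structure on $W=\Sigma\times N$. Its boundary is obtained by closing up the cylinder of $U_uU_vU_u^{-1}U_v^{-1}$ as in \eqref{EqTr}. Its background class is the image of the relative class $\tilde C=t_1\times u+t_2\times v$, where $t_1,t_2$ is a basis of $H^1(\Sigma,\partial\Sigma;\Z)$. Hence $P'(B)=P(B+\tilde C)-P(\tilde C)$, and
\[
\Tr\big(U_uU_vU_u^{-1}U_v^{-1}\big)=\G'(W)=e(P(\tilde C))\,\G(W)=e(P(\tilde C))\dim\Q_\Lambda(N).
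\]
Each summand of $\tilde C$ is pulled back from $S^1\times N$, which has dimension $d$, so $\wp$ vanishes on it. Thus $P(\tilde C)=\pm\int_Nu\cup v$. The commutator is a scalar, so this proves \eqref{EqComm}.

The pairing in \eqref{EqComm} is perfect, so $\Tr U_u=0$ for $u\neq0$ and the $U_u$ are linearly independent. There are $|\E_N|=(\dim\Q_\Lambda(N))^2$ of them. They therefore span all endomorphisms, and the representation is irreducible.
\end{proof}

\appendix

\section{Refinements and Gauss sums}\label{AppGauss}

Let $A$ be a finite abelian group with a symmetric $\R/\Z$-valued pairing, whose radical is $A^\perp$. A \emph{refinement} is a function $q:A\to\R/\Z$ such that $q(x+y)-q(x)-q(y)$ is the pairing. We do not require $q(-x)=q(x)$. The restriction of $q$ to $A^\perp$ is a character, and $q$ is \emph{tame} if this character is trivial.

The mean value $\langle q\rangle=|A|^{-1}\sum_xe(q(x))$ vanishes unless $q$ is tame, in which case $|\langle q\rangle|^2=|A^\perp|/|A|$ \cite{Ta}. We put $\gamma(q)=\langle q\rangle/|\langle q\rangle|$ if $q$ is tame, and $\gamma(q)=0$ otherwise. If $q$ vanishes on a subgroup $\mathsf J$, averaging over translations by $\mathsf J$ removes all terms outside $\mathsf J^\perp$, so
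\begin{equation}\label{EqRed}
\gamma(q)=\gamma(q|_{\mathsf J^\perp}).
\end{equation}
Milgram's formula \cite[Appendix 4]{MH} states that for a non-degenerate even lattice of signature $\sigma$, the refinement $v^2/2$ on the discriminant group has $\gamma=e(\sigma/8)$.

\section{Bordism}\label{AppBord}

\begin{lemma}\label{LemExt}
Let $\mathcal M$ be a class of closed $d$-manifolds, possibly carrying gauge fields, which is stable under mirror images, disjoint unions and passage to components. Let $f(W)\in\R/\Z$ be defined whenever $\partial W\in\mathcal M$. Suppose that $f$ vanishes on closed manifolds, and is additive under disjoint unions and under gluing along members of $\mathcal M$. Then there is an additive invariant $F$ on $\mathcal M$ with $F(\partial W)=f(W)$ and $F(M^\dagger)=-F(M)$.
\end{lemma}
\begin{proof}
If $\partial W\simeq\partial W'$, gluing each of $W$ and $W'$ to the mirror image of $W$ gives $f(W)=f(W')$. The boundaries form a submonoid of the free abelian group on the isomorphism classes of connected members of $\mathcal M$, and $f$ is additive on it. It extends to the subgroup they generate, and then to the whole group because $\R/\Z$ is divisible. Gluing two cylinders shows that $f(I\times M)=0$, which gives the last identity.
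\end{proof}

For a local system $\bar A$ on $\X$, let $\K(\bar A)\to\X$ be the bundle of topological abelian groups $K(A,k)$, with $\X$ as its zero section. For spaces over $\X$, we write $\Omega_n$ for $\xi$-bordism. We give $S^k\times S^k$ the $\xi$-structure defined by the bounding framings of the factors and a point of $\X$. Let $\alpha,\alpha'$ be the standard basis of $H^k(S^k\times S^k;\Z)$.

\begin{lemma}\label{LemBord}
\begin{enumerate}
\item Let $g(X;B,B')\in\R/\Z$ be an additive bordism invariant of closed $n$-manifolds with two classes in $H^k(X;\bar A)$, which vanishes if $B=0$ or $B'=0$. If $n<2k$, then $g=0$. If $n=2k$, then $g=0$ provided that it vanishes on all $(S^k\times S^k;a\alpha,a'\alpha')$ with $a,a'\in A$.
\item The map $\Omega_{2k}(\K(\bL),\X)\to H_k(\X;\bL)$ sending $(W,x)$ to $x\cap[W]$ is onto. Its kernel is generated by the classes $(S^k\times S^k,\lambda\alpha+\lambda'\alpha')$ with $\lambda,\lambda'\in\Lambda$.
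\item The map $\Omega_{2k}(\K(\bL^*),\K(\bL))\to\Omega_{2k}(\K(\bG),\X)$ is onto. Its kernel is generated by the classes $(S^k\times S^k,\mu\alpha+\lambda\alpha')$ with $\mu\in\Lambda^*$, $\lambda\in\Lambda$. The same holds in integral homology.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The invariant factors through the reduced bordism of the fiberwise smash product of $\K(\bar A)$ with itself. The fiber is $(2k-1)$-connected, with $\pi_{2k}=A\otimes A$. This bordism group is therefore zero for $n<2k$. For $n=2k$ it is $H_0(\X;\bar A\otimes\bar A)$, which the stated classes generate.

(2) Put $K=K(\Lambda,k)$. The Hopf fibration $K*K\to\Sigma K\to K(\Lambda,k+1)$ and Freudenthal's theorem show that the only non-zero stable homotopy group of $K$ below degree $2k$ is $\pi_k^s=\Lambda$. They also show that $\pi_{2k}^s$ is generated by the Hopf constructions on the maps $\lambda\alpha+\lambda'\alpha'$, which are the stated framed manifolds (compare \cite{Br}). The Atiyah-Hirzebruch spectral sequence over $\X$ then gives an exact sequence
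\[
H_0(\X;\pi^s_{2k}K)\to\Omega_{2k}(\K(\bL),\X)\to H_k(\X;\bL)\to0 .
\]

(3) The map $(\K(\bL^*),\K(\bL))\to(\K(\bG),\X)$ is a relative fibration with fiber $K$. Let $\mathbf C$ be the cofiber of the induced map of relative Thom spectra. The Thom isomorphism and the Serre spectral sequence give
\[
H_p\big(\K(\bG),\X;\tilde H_q(K)\big)\Longrightarrow H_{p+q+1}(\mathbf C).
\]
The terms vanish unless $p,q\geq k$. By the Hurewicz theorem, $\mathbf C$ is $2k$-connected and $\pi_{2k+1}\mathbf C=H_{2k+1}(\mathbf C)=H_0(\X;\bG\otimes\bL)$. This proves surjectivity, and shows that the kernel is the image of this last group.

The map $\mu\alpha+\lambda\alpha'$ is a map of relative fibrations with source $(S^k\times S^k,*\times S^k)\to(S^k,*)$. For the latter fibration the corresponding group is $\Z$, and its generator has boundary $\pm[S^k\times S^k]$. By naturality this generator maps to $[\mu]\otimes\lambda$. These elements generate $H_0(\X;\bG\otimes\bL)$, which proves the statement both in bordism and in homology.
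\end{proof}

\end{document}
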